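\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cs}{\ensuremath{\mathrm{C}^*}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\KH}{\mathsf{K}}
\newcommand{\Cst}{\mathsf{C}^*}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mi}{\boxplus}
\newcommand{\ax}[1]{\textbf{A#1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Beyond commutativity:\\ Axiomatising the algebraic theory of \Cs-algebras}
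\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Osdol showed in 1984 that the unit ball functor makes the category of
\Cs-algebras monadic over sets, so that \Cs-algebras form an infinitary variety.
For commutative unital \Cs-algebras, that is, for the opposite of the category of
compact Hausdorff spaces, Marra and Reggio found a finite equational
axiomatisation in 2015. We remove both commutativity and the unit: the unit balls
of \Cs-algebras are axiomatised by fifteen explicit equations, only one of which
is infinitary. We then determine how small an axiomatisation can be. Every
non-trivial class of \Cs-algebras closed under products, subalgebras and quotients
is presented by one constant, one operation of countably infinite arity, and
\emph{one} equation, and none of the three can be spared. Such a presentation
exists for a given monadic functor if, and only if, its representing algebra is
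separable; otherwise there is no finite presentation at all.

\medskip\noindent\emph{Keywords:} Algebraic theories, \Cs-algebras, infinitary
varieties, midpoint algebras, compact Hausdorff spaces, axiomatisability.

\noindent\emph{2020 MSC:} Primary: 03C05. Secondary: 08A65, 08B05, 18C05, 46L05.
\end{abstract}

\section{Introduction.}

The continuous functions from finite or countable powers of $[0,1]$ to $[0,1]$ are
closed under composition, and thus form an algebraic theory in the sense of Lawvere
and Linton \cite{Linton}. Its models form a category dually equivalent to $\KH$,
the category of compact Hausdorff spaces. That $\KH^{\rm op}$ is a variety of
algebras goes back to Duskin \cite{Duskin} and Negrepontis \cite{Negrepontis}.
Isbell \cite{Isbell} generated the theory by finitely many finitary operations and
the series
\begin{equation}\label{e:isbell}
\delta(x_1,x_2,\ldots):=\sum_{n=1}^{\infty}\frac{x_n}{2^n}.
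\end{equation}
Marra and Reggio \cite{MR} supplied the equations: those of MV-algebras, and six
more that govern $\delta$.

Now let the variables cease to commute. Write $\Cst$ for the category of all
complex \Cs-algebras, and $\Cst_1$ for that of unital \Cs-algebras and unital
morphisms. For a \Cs-algebra $A$, set
\[
B(A):=\{x\in A\mid \norm{x}\leq 1\},\qquad E(A):=\{x\in B(A)\mid x\geq 0\}.
\]
The functor $B\colon\Cst\to\Set$ is monadic by a theorem of Van Osdol \cite{VO}.
Pelletier and Rosick\'y \cite{PR89,PR93} proved further results of this kind, for
$E$ among other functors, and studied the operations and equations of the resulting
theories. To our knowledge, no finite axiomatisation of any of these
non-commutative theories has been given. Our first result
(Theorem~\ref{t:finite}) provides one.

\begin{quote}
\emph{The functor $B$ is an equivalence between $\Cst$ and the variety defined by
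the fifteen equations of Definition~\ref{d:delta}. The only infinitary operation
is \eqref{e:isbell}, and it occurs in only one equation.}
\end{quote}

Adding a constant $1$ and the laws $1x=x$ and $xy=yx$ gives back $\KH^{\rm op}$.
Two questions remain: how few operations and equations are needed, and whether the
answer depends on the choice of $B$. We settle both.

By a \emph{Birkhoff class} we mean a full subcategory $\V$ of $\Cst$, or of
$\Cst_1$, that contains a non-zero algebra and is closed under products,
\Cs-subalgebras and homomorphic images. We refer to the two alternatives as the
\emph{non-unital} and the \emph{unital case}; in the latter, all subalgebras and
morphisms are unital. Every Birkhoff class contains the commutative algebras of its
ambient category (Proposition~\ref{p:birkhoff}). Call a functor $U\colon\V\to\Set$
\emph{admissible} if it is representable, is faithful, and sends surjective
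morphisms to surjective maps. The functors $B$ and $E$ are admissible. So is every
monadic functor, because surjective morphisms are regular epimorphisms, and monadic
functors to $\Set$ preserve these \cite[4.3.5]{Borceux}. Our main result
(Theorem~\ref{t:main}) reads as follows.

\begin{quote}
\emph{Let $U=\hom(P,-)$ be an admissible functor on a Birkhoff class. If $P$ is
separable, then $U$ is presented by one constant, one operation of countably
infinite arity, and one equation. If $P$ is not separable, then $U$ has no
presentation with countably many operations.}
\end{quote}

This improves on \cite{MR} already for $\KH^{\rm op}$; see Corollary~\ref{c:K}. Let
us show at once that nothing smaller is possible. As usual in categorical algebra,
an algebra without constants is allowed to be empty.

\begin{lemma}\label{l:retract}
Let $U=\hom(P,-)$ be an admissible functor on a Birkhoff class. There are an
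element $b\in E(P)$ and a natural transformation $j\colon E\to U$ such that the
natural transformation $\lambda\colon U\to E$, $\lambda(u):=u(b)$, satisfies
$\lambda\circ j=\id$.
\end{lemma}
\begin{proof}
Since $U$ is faithful and $\CC^2$ has a non-trivial automorphism, the set
$U(\CC^2)=U(\CC)^2$ has more than one element. Pick $\chi_0\neq\chi_1$ in $U(\CC)$,
with $\chi_0=0$ in the non-unital case. The morphism
$(\chi_0,\chi_1)\colon P\to\CC^2$ lifts along the surjection $\C([0,1])\to\CC^2$
that evaluates at the end points. Hence $\chi_0$ and $\chi_1$ are joined by a path
in $U(\CC)$, with the topology of pointwise convergence. This space is Hausdorff,
so there is an injective such path $(\chi_t)_{t\in[0,1]}$ \cite[31.6]{Willard}.

Define $\pi\colon P\to\C([0,1])$ by $\pi(a)(t):=\chi_t(a)$. Its range separates
points. By the Stone-Weierstrass Theorem the range is $\C([0,1])$ in the unital
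case, and consists of all functions vanishing at $0$ otherwise. Let $b\in E(P)$
lift the identity function. For $x\in E(A)$, let $j(x)\colon P\to A$ send $a$ to
$\pi(a)(x)$, computed by functional calculus. Then $j(x)(b)=x$.
\end{proof}

\begin{proposition}\label{p:lower}
Suppose a Birkhoff class is equivalent to the variety defined by a set $\Sigma$ of
operation symbols and a set $\Eq$ of equations. Then $\Sigma$ contains a constant
and a symbol of infinite arity, and $\Eq$ is not empty.
\end{proposition}
\begin{proof}
The underlying-set functor $U$ of the variety is monadic, so Lemma~\ref{l:retract}
applies. Thus $U(A)$ is a singleton if $A=0$, and is infinite otherwise. As no
model is empty, $\Sigma$ contains a constant. As no model has two elements,
$\Eq\neq\emptyset$. If all arities were finite, $U$ would preserve directed
colimits, and so would its retract $E$. But the algebra of convergent sequences is
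the directed colimit of its subalgebras of sequences that are constant from the
$n^{\rm th}$ term on, and $(1,\frac12,\frac13,\ldots)$ lies in none of these.
\end{proof}

\begin{remark}
The need for an infinitary operation is well known for $\KH^{\rm op}$; see
\cite{MR}, and \cite{LRV} for a much stronger statement. In the theory of $[0,1]$
the constant is not an artefact of our convention on empty algebras. Indeed, for
any continuous $g\colon[0,1]^\N\to[0,1]$ there is $t$ with $g(t,t,\ldots)=t$, so
the constant functions $0$ and $1$ cannot both be terms in $g$ alone.
\end{remark}

\begin{remark}
The result of \cite{MR} has been extended in other directions. Abbadini
\cite{Abb19,AbbThesis} proved that the dual of compact ordered spaces is a finitely
axiomatisable variety. Abbadini, Marra and Spada \cite{AMS} recently did the same
for metrically complete lattice-ordered groups. Abbadini and Hofmann \cite{AH}
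proved that the dual of separated metric compact Hausdorff spaces is a variety. In
all these works the algebras consist of real-valued functions, and the explicit
axiomatisations rely on a lattice order, which a non-commutative \Cs-algebra lacks.
The axiomatisation of \Cs-algebras in continuous logic \cite{FHL} is of a different
nature, since there the metric and its completeness belong to the semantics.
\end{remark}

Our operations are chosen in the spirit of \cite{Isbell,PR89}. The use of a
midpoint operation and of its infinite iterate follows Escard\'o and Simpson
\cite{ES} and Freyd \cite{Freyd}; compare also the totally convex spaces of
Pumpl\"un and R\"ohrl \cite{PuRo}. The argument that excludes infinitesimals is
adapted from \cite{MR}. The key new tool is a cubic equation for the \emph{tent
map}, which doubles an element and folds the result back into the unit ball. This
one equation both forces the \Cs-identity (Lemma~\ref{l:cstar}) and determines the
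tent map (Lemma~\ref{l:tent}). The passage from finitely many equations to one is
the method of McKenzie \cite{McK70}, and of Padmanabhan and Quackenbush
\cite{PQ,Pad}. The equation it produces is long, and we make no attempt to shorten
it.

Section~\ref{s:pre} collects background material. In Section~\ref{s:delta} we
define $\delta^*$-algebras and embed each of them in a ring.
Section~\ref{s:norm} equips this ring with a complete norm, and
Section~\ref{s:ball} identifies it as a \Cs-algebra, which yields the finite
axiomatisation. Section~\ref{s:change} transfers finite presentations from $B$ to
other functors. Section~\ref{s:one} reduces the number of operations and equations,
and Section~\ref{s:main} contains the main theorem.

\section{\Cs-algebras and varieties: preliminaries and background.}\label{s:pre}

\begin{notation}
We set $\N:=\{1,2,\ldots\}$, and write $\vec x$ for a sequence $x_1,x_2,\ldots$.
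The zero algebra counts as unital. Computations in a \Cs-algebra take place in its
unitisation when necessary. We put $|y|:=(y^*y)^{1/2}$, and write $a_+$ for the
positive part of a self-adjoint element $a$. For the basic theory see
\cite{Pedersen}.
\end{notation}

\subsection{The tent map.}

For $y$ in a \Cs-algebra $A$, and for $x\in B(A)$, define
\begin{equation}\label{e:tent}
\kappa(y):=y\,\bigl(\max\{1,|y|\}\bigr)^{-1},\qquad \tau(x):=2\kappa(2x)-2x.
\end{equation}
Then $\kappa$ is a retraction of $A$ onto $B(A)$. Both $\kappa$ and $\tau$ commute
with $*$-homomorphisms, and $\tau(x/2)=x$. For a real number $t\in[0,1]$ we have
$\tau(t)=\min\{2t,2-2t\}$, whence the name.

\begin{lemma}[The cubic equation]\label{l:tent}
Let $x\in B(A)$ and $w\in A$, and set $u:=x+\frac w2$ and $v:=x-\frac w2$. Then
$w=\tau(x)$ if, and only if, $\norm w\leq1$ and $uv^*u=v$.
\end{lemma}
\begin{proof}
Suppose $w=\tau(x)$. Put $\alpha(t):=2/\max\{1,2t\}$ and $\beta:=2-\alpha$. Then
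$u=x\alpha(|x|)$, $v=x\beta(|x|)$, and $w=u-v$. Since
$t(\alpha(t)-\beta(t))=\min\{2t,2-2t\}$, we have $\norm w\leq 1$. Further,
$uv^*u=x\,|x|^2\alpha(|x|)^2\beta(|x|)=v$, because $t\alpha(t)=1$ wherever
$\beta(t)\neq0$.

For the converse, put $a:=u^*u$ and $k:=u^*v$. The cubic equation gives $k=ak^*$.
Therefore
\begin{equation}\label{e:aka}
k^*=ka,\qquad k=aka,\qquad w^*w=a-k-k^*+v^*v\leq1.
\end{equation}
We first show that $\ell:=\norm a$ does not exceed $1$. Suppose $\ell>1$, and
choose a state $\omega$ with $\omega(a)=\ell$. As
$0\leq(\ell-a)^2\leq\ell(\ell-a)$, the Cauchy-Schwarz inequality gives
$\omega(ay)=\omega(ya)=\ell\omega(y)$ for all $y$. Hence
$\omega(k)=\ell^2\omega(k)$, so $\omega(k)=0$. Then \eqref{e:aka} yields
$1\geq\omega(w^*w)\geq\ell$, a contradiction.

Thus $0\leq a\leq1$, and $k(1-a)=a^nka^n(1-a)\to0$ as $n\to\infty$. It follows that
$k=ka=k^*$, and so $k=ak$ too. Moreover $v=uk^*=uk$, whence
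\[
2x=u(1+k),\qquad |2x|^2=a(1+k)^2,\qquad a(1-k)^2=w^*w\leq1.
\]
Regard the commuting self-adjoint elements $a$ and $k$ as functions on their joint
spectrum. At a point where $k\neq0$ we have $a=1$, so $(1-k)^2\leq1$, $k>0$, and
$|2x|=1+k$. At a point where $k=0$ we have $|2x|\leq1$. Therefore
$\max\{1,|2x|\}=1+k$. This proves $u=\kappa(2x)$, and so $w=2u-2x=\tau(x)$.
\end{proof}

\subsection{Presentations.}

Let $U\colon\V\to\Set$ be a functor. An \emph{operation} on $U$ of arity $I$ is a
natural transformation $U^I\to U$. A \emph{presentation} of $U$ consists of a set
$\Sigma$ of operations on $U$ and a set $\Eq$ of equations between $\Sigma$-terms,
valid in every $U(A)$, such that $U$ lifts to an equivalence between $\V$ and the
variety defined by $\Eq$. Explicitly, each model of $\Eq$ is isomorphic to some
$U(A)$, and each homomorphism $U(A)\to U(A')$ is $U(f)$ for a unique $f$. The
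presentation is \emph{finite} if $\Sigma$ and $\Eq$ are.

\begin{lemma}\label{l:terms}
Let $(\Sigma,\Eq)$ be a presentation of $U$.
\begin{enumerate}
\item Every operation on $U$ is induced by a $\Sigma$-term.
\item Suppose $(\Sigma,\Eq)$ is finite. Let $\Sigma'$ be a finite set of operations
on $U$ such that each member of $\Sigma$ is induced by a $\Sigma'$-term. Then $U$
has a finite presentation $(\Sigma',\Eq')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, evaluate the operation at the generators of the free algebra on $I$.
The value is a term in the generators, and by naturality this term induces the
operation.

For item 2, fix a $\Sigma'$-term for each member of $\Sigma$, and use these terms
to translate $\Sigma$-terms. By item 1, each $g\in\Sigma'$ is induced by a
$\Sigma$-term $t_g$. Let $\Eq'$ consist of the translations of $\Eq$ and of the
equations $g=t_g$. A model of $\Eq'$ is a model of $\Eq$ under the derived
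operations, so it may be identified with some $U(A)$. The equations $g=t_g$ then
say that each $g$ has its intended meaning. Finally, $\Sigma'$-homomorphisms are
$\Sigma$-homomorphisms.
\end{proof}

\subsection{Birkhoff classes.}

Write $M_n$ for the algebra of complex $n\times n$ matrices, and
$S_m:=\sum_{\sigma}\operatorname{sgn}(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(m)}$
for the standard polynomial of degree $m$. By the Amitsur-Levitzki Theorem
\cite{AL}, $S_{2n}$ vanishes on $M_k$ if, and only if, $k\leq n$. The next result
only combines standard arguments; cf.\ \cite[Section 2.5]{FHL} and \cite{Choi}.

\begin{proposition}\label{p:birkhoff}
A Birkhoff class $\V$ is either the whole of its ambient category, or consists of
the algebras satisfying $S_{2n}=0$, for some $n\in\N$.
\end{proposition}
\begin{proof}
Suppose $A$ has an irreducible representation $\pi$ on a Hilbert space $H$, and let
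$q$ be a projection of finite rank $k$ on $H$. By Kadison's Transitivity Theorem
\cite[2.7.5]{Pedersen}, for each self-adjoint operator $T$ there is a self-adjoint
$a\in A$ with $\pi(a)q=Tq$. Taking $T=qTq$, we see that $a\mapsto\pi(a)q$ maps the
subalgebra $\{a\in A\mid\pi(a)q=q\pi(a)\}$ onto a copy of $M_k$. In particular,
$\{k\mid M_k\in\V\}$ is a non-empty initial segment of $\N$.

Suppose this segment has a largest element $n$. By the above, if $A$ lies in $\V$,
or if $A$ satisfies $S_{2n}=0$, then its irreducible representations have dimension
at most $n$. In either case $A$ embeds in a product of algebras $M_k$ with
$k\leq n$, so it both lies in $\V$ and satisfies $S_{2n}=0$.

Otherwise $\V$ contains every $M_k$. Let $\mathcal L(H)$ be the algebra of bounded
operators on a Hilbert space $H$, and let $q$ range over the directed set of
projections of finite rank. The bounded nets $(T_q)\in\prod_q q\mathcal L(H)q$ such
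that $T_q$ and $T_q^*$ converge strongly form a unital \Cs-subalgebra. Taking
limits is a $*$-homomorphism from it onto $\mathcal L(H)$, as $qTq\to T$. Hence
$\V$ contains every $\mathcal L(H)$, and therefore every algebra.
\end{proof}

\section{Elementary results on $\delta^*$-algebras.}\label{s:delta}

We use a constant $0$, unary symbols $\iota$, ${}^*$ and $\tau$, a binary symbol
$\mi$, a binary product written as juxtaposition, and a symbol $\delta$ of arity
$\N$. We abbreviate
\[
-x:=\iota\iota x,\qquad h(x):=x\mi0,\qquad
\rho_+(x):=x\mi h(\tau(x)),\qquad\rho_-(x):=x\mi h(-\tau(x)).
\]

\begin{definition}\label{d:delta}
A \emph{$\delta^*$-algebra} is an algebra in this signature that satisfies the
following equations.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll@{\qquad}ll}
\ax1 & $x\mi x=x$ & \ax7 & $(x\mi y)z=xz\mi yz$\\
\ax2 & $x\mi y=y\mi x$ & \ax8 & $(\iota x)y=\iota(xy)$\\
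\ax3 & $(x\mi y)\mi(z\mi w)=(x\mi z)\mi(y\mi w)$ & \ax9 & $x^{**}=x$\\
\ax4 & $x\mi(-x)=0$ & \ax{10} & $(xy)^*=y^*x^*$\\
\ax5 & $\iota(x\mi y)=\iota x\mi\iota y$ & \ax{11} & $(x\mi y)^*=x^*\mi y^*$\\
\ax6 & $(xy)z=x(yz)$ & \ax{12} & $\iota((\iota x)^*)=x^*$\\[1ex]
\ax{13} & \multicolumn{3}{l}{$\tau(h(x))=x$}\\
\ax{14} & \multicolumn{3}{l}{$\rho_+(x)\,\rho_-(x)^*\rho_+(x)=h(h(\rho_-(x)))$}\\
\ax{15} & \multicolumn{3}{l}{$\delta(z,\,x_1\mi y_1,\,x_2\mi y_2,\,\ldots)
 =z\mi\bigl(\delta(\vec x)\mi\delta(\vec y)\bigr)$}
\end{tabular}
\end{center}
\end{definition}

\begin{lemma}\label{l:standard}
The unit ball of a \Cs-algebra is a $\delta^*$-algebra under its own zero, product
and involution, with $x\mi y:=\frac{x+y}2$, $\iota x:=ix$, $\tau$ as in
\eqref{e:tent}, and $\delta$ as in \eqref{e:isbell}. These operations commute with
$*$-homomorphisms.
\end{lemma}
\begin{proof}
In the notation of Lemma~\ref{l:tent}, with $w=\tau(x)$, we have $\rho_+(x)=u/2$
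and $\rho_-(x)=v/2$. That lemma shows that $\tau$ maps the ball to itself, and that
\ax{14} holds. The rest is immediate.
\end{proof}

\emph{From here to Theorem~\ref{t:ball}, $X$ is a fixed $\delta^*$-algebra.}

\begin{lemma}\label{l:endo}
For each $z\in X$, the maps $\iota$, ${}^*$, $x\mapsto xz$ and $x\mapsto zx$
preserve $\mi$ and $0$. Hence they commute with $h$.
\end{lemma}
\begin{proof}
The first three maps preserve $\mi$ by \ax5, \ax{11} and \ax7. The maps $\iota$ and
$x\mapsto xz$ commute with $x\mapsto-x$ (use \ax8), so they preserve $0$ by \ax4.
Two applications of \ax{12} give $-((-x)^*)=x^*$. Hence, with $y:=(-x)^*$, we have
$0^*=x^*\mi y=(-y)\mi y=0$. The fourth map is $x\mapsto(x^*z^*)^*$, by \ax9 and
\ax{10}.
\end{proof}

\begin{lemma}[The enveloping ring]\label{l:ring}
There is a ring with involution $R$, containing $X$, with the following properties.
\begin{enumerate}
\item Doubling is a bijection of $R$, and $R=\bigcup_{n\geq0}2^nX$.
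\item The zero, product and involution of $R$ extend those of $X$, and
$x\mi y=\frac{x+y}2$ for $x,y\in X$.
\item The map $\iota$ extends to an additive map on $R$ that satisfies
$\iota\iota x+x=0$, $(\iota x)y=\iota(xy)=x(\iota y)$, and
$(\iota x)^*=-\iota(x^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be the colimit of the sequence of sets
$X\xrightarrow{h}X\xrightarrow{h}\cdots$. Write $[x,n]$ for the class of $x$ in the
$n^{\rm th}$ copy, $n\geq0$, so that $[x,n]=[h(x),n+1]$. The map $h$ is injective
by \ax{13}, so we may identify $x$ with $[x,0]$. Define
\begin{align*}
[x,n]+[y,n]&:=[x\mi y,n+1], & [x,n]\,[y,m]&:=[xy,n+m],\\
[x,n]^*&:=[x^*,n], & \iota[x,n]&:=[\iota x,n].
\end{align*}
Addition is well defined because $h$ preserves $\mi$, by \ax1 and \ax3. The other
operations are well defined by Lemma~\ref{l:endo}.

Addition is commutative by \ax2. It is associative because
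$(x\mi y)\mi(z\mi0)=(x\mi0)\mi(y\mi z)$, by \ax2 and \ax3. The class of $0$ is
neutral, and $[\iota\iota x,n]$ is inverse to $[x,n]$ by \ax4. By \ax1 we have
$2[x,n]=[x,n+1]$, which gives item 1 and the formula for $\mi$. Lemma~\ref{l:endo}
shows that the product is biadditive and that ${}^*$ and $\iota$ are additive.
Axioms \ax6, \ax8--\ax{10} and \ax{12} pass directly to $R$, and the last of them
gives $(\iota x)^*=-\iota(x^*)$. Finally,
$(x(\iota y))^*=-\iota(y^*x^*)=(\iota(xy))^*$, so $x(\iota y)=\iota(xy)$.
\end{proof}

\begin{lemma}\label{l:delta}
For all sequences $\vec x$ in $X$, the following hold in $R$.
\begin{enumerate}
\item $\delta(\vec x)=\frac12x_1+\frac12\delta(x_2,x_3,\ldots)$.
\item $\delta(\frac{x_1}2,\frac{x_2}2,\ldots)=\frac12\delta(\vec x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is \ax{15} with $\vec y=\vec x$, up to a renaming of variables. It gives
$\delta(\vec0)=\frac12\delta(\vec0)$, so $\delta(\vec0)=0$. Now take $z=0$ and
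$\vec y=\vec0$ in \ax{15}. The left-hand side is
$\frac12\delta(\frac{x_1}2,\frac{x_2}2,\ldots)$ by item 1, and the right-hand side
is $\frac14\delta(\vec x)$.
\end{proof}

\section{The enveloping ring is a real Banach algebra.}\label{s:norm}

Write $X_m$ for the set of sums of $m$ elements of $X$. For $x\in R$, define
\[
\norm x:=\inf\left\{\frac m{2^n}\ \middle|\ m\in\N,\ n\geq0,\ 2^nx\in X_m\right\}.
\]
This is finite by Lemma~\ref{l:ring}.(1).

\begin{lemma}\label{l:norm}
The following hold for $x,y\in R$.
\begin{enumerate}
\item $\norm{x+y}\leq\norm x+\norm y$, $\norm{xy}\leq\norm x\norm y$, and
$\norm{-x}=\norm{\iota x}=\norm{x^*}=\norm x$.
\item $\norm{dx}=|d|\,\norm x$ for each dyadic rational $d$.
\item If $\norm x<1$ then $x\in X$, and if $x\in X$ then $\norm x\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $2^nx\in X_m$ then $2^{n+1}x\in X_{2m}$, so the same $n$ may be used for $x$ and
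for $y$. Item 1 now follows from $X_m+X_{m'}\subseteq X_{m+m'}$, from
$X_mX_{m'}\subseteq X_{mm'}$, and from the invariance of $X$ under $\iota$ and
${}^*$.

The definition gives $\norm x\leq\frac12\norm{2x}$, so $\norm{2x}=2\norm x$ by item
1. For $1\leq k\leq2^n$ we obtain
\[
2^n\norm x=\norm{2^nx}\leq\norm{kx}+(2^n-k)\norm x\leq2^n\norm x.
\]
Hence $\norm{kx}=k\norm x$. Since $\norm 0=0$, item 2 follows.

If $\norm x<1$, then $2^nx\in X_m$ for some $m<2^n$. Padding with zeros, we see
that $x$ is the average of $2^n$ elements of $X$. It is thus an iterated midpoint,
and lies in $X$. The last assertion is clear.
\end{proof}

\begin{theorem}\label{t:banach}
With the norm $\norm\cdot$, the ring $R$ is a real Banach algebra whose involution
is real-linear and isometric. For each sequence $\vec x$ in $X$ we have
$\delta(\vec x)=\sum_n2^{-n}x_n$.
\end{theorem}
\begin{proof}
Suppose $\norm x=0$. By Lemma~\ref{l:norm}, each $2^nx$ lies in $X$. Put
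$y:=\delta(2x,4x,\ldots)$ and $y':=\delta(4x,8x,\ldots)$. The two items of
Lemma~\ref{l:delta} give $y=x+\frac12y'$ and $y=\frac12y'$, respectively. Hence
$x=0$.

Next, by iterating Lemma~\ref{l:delta}.(1),
\[
\delta(\vec x)-\sum_{n=1}^N2^{-n}x_n=2^{-N}\delta(x_{N+1},x_{N+2},\ldots).
\]
The right-hand side has norm at most $2^{-N}$, which proves the formula for
$\delta$.

Any Cauchy sequence in $R$ has a subsequence $\vec y$ with
$\norm{y_{n+1}-y_n}<2^{-n}$. Then $x_n:=2^n(y_{n+1}-y_n)$ lies in $X$, and $\vec y$
converges to $y_1+\delta(\vec x)$. Thus $R$ is complete. By
Lemma~\ref{l:norm}.(2), multiplication by dyadic rationals extends by continuity to
the real numbers, and makes $R$ a real Banach space. The product and the involution
are continuous, so they are real-bilinear and real-linear, respectively.
\end{proof}

\section{Every $\delta^*$-algebra is the unit ball of a \Cs-algebra.}\label{s:ball}

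So far we have not used \ax{14}. For $x\in X$, set $u:=x+\frac12\tau(x)$ and
$v:=x-\frac12\tau(x)$ in $R$. Multiplied by $8$, that axiom reads
\begin{equation}\label{e:cubic}
uv^*u=v.
\end{equation}

\begin{lemma}\label{l:cstar}
For all $y\in R$, $\norm{y^*y}=\norm y^2$.
\end{lemma}
\begin{proof}
It suffices to prove $\norm{y^*y}\geq1$ when $\norm y=1$. Let $\frac12<\theta<1$.
Then $x:=\theta y$ lies in $X$. Put $w:=\tau(x)$, so that $\norm w\leq1$, and let
$u$ and $v$ be as above. Note that $v\neq0$, because
$\norm{w/2}\leq\frac12<\norm x$. Substituting \eqref{e:cubic} into itself gives
$v=uu^*\,v\,u^*u$. Therefore
\[
1\leq\norm u^2\,\norm{u^*u}.
\]
Now $\norm u\leq\theta+\frac12$, and $u^*u=x^*x+\frac12(x^*w+w^*x)+\frac14w^*w$.
Hence
\[
1\leq\left(\theta+\tfrac12\right)^2
\left(\theta^2\norm{y^*y}+\theta+\tfrac14\right).
\]
Letting $\theta$ tend to $\frac12$, we obtain $1\leq\frac14\norm{y^*y}+\frac34$, as
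required.
\end{proof}

\begin{theorem}\label{t:ball}
The ring $R$ is a \Cs-algebra, and $X=B(R)$ as $\delta^*$-algebras.
\end{theorem}
\begin{proof}
The map $\iota$ is additive and isometric, hence real-linear. By
Lemma~\ref{l:ring}.(3), setting $iy:=\iota y$ makes $R$ a complex $*$-algebra. For
$\zeta\in\CC$, Lemma~\ref{l:cstar} gives
\[
\norm{\zeta y}^2=\bigl\lVert|\zeta|^2y^*y\bigr\rVert=|\zeta|^2\norm y^2.
\]
So the norm is a complex norm, and $R$ is a \Cs-algebra.

We have $X\subseteq B(R)$ by Lemma~\ref{l:norm}.(3). By \eqref{e:cubic} and
Lemma~\ref{l:tent}, the operation $\tau$ of $X$ is the restriction of the tent map
of $R$. The other operations are the intended ones by Lemma~\ref{l:ring} and
Theorem~\ref{t:banach}. Finally, if $y\in B(R)$ then $y/2\in X$, and so
$y=\tau(y/2)\in X$.
\end{proof}

\begin{theorem}\label{t:finite}
The unit ball functor is an equivalence between $\Cst$ and the variety of
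$\delta^*$-algebras. Adding a constant $1$ and the equation $1x=x$ yields a
presentation of $B$ on $\Cst_1$. Every other Birkhoff class is defined by one
further finitary equation.
\end{theorem}
\begin{proof}
The functor is well defined by Lemma~\ref{l:standard}, essentially surjective by
Theorem~\ref{t:ball}, and clearly faithful. Let $\varphi\colon B(A)\to B(A')$ be a
homomorphism. As $\varphi$ commutes with halving, $f(x):=2^n\varphi(2^{-n}x)$ does
not depend on $n$, for $n$ large. The map $f\colon A\to A'$ extends $\varphi$, and
preserves sums, products, the involution and multiplication by $i$. It is bounded
on the unit ball, hence continuous, hence linear. So the functor is full.

If an element $e$ satisfies $ex=x$ for all $x\in B(A)$, then $e$ is a left unit of
$A$ and $e^*$ is a right unit. Thus $e$ is a unit, and the second assertion
follows. For the last one, use Proposition~\ref{p:birkhoff}, and note that
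$2^{-m}S_{2n}$ is a finitary term as soon as $2^m\geq(2n)!$.
\end{proof}

\section{Changing the underlying-set functor.}\label{s:change}

In this section and the next, $U=\hom(P,-)$ is an admissible functor on a Birkhoff
class $\V$, and $P$ is separable. We keep the notation of Lemma~\ref{l:retract} and
of its proof, and write $o$ for the constant $j(0)$. Let $(\Sigma_B,\Eq_B)$ be the
finite presentation of $B$ on $\V$ given by Theorem~\ref{t:finite}.

\begin{lemma}\label{l:retractions}
There are natural transformations
\[
s=(s_1,\ldots,s_4)\colon B\to U^4,\quad t\colon U^4\to B,\quad
c=(c_n)_{n\in\N}\colon U\to B^\N,\quad r\colon B^\N\to U
\]
such that $t\circ s=\id$, $r\circ c=\id$, and $c_n(o)=0$ for all $n$.
\end{lemma}
\begin{proof}
Write $x\in B(A)$ as $x_1-x_2+ix_3-ix_4$, using the positive and negative parts of
its real and imaginary parts. Set $s_m(x):=j(x_m)$, and
\[
t(u_1,\ldots,u_4):=
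\kappa\bigl(\lambda(u_1)-\lambda(u_2)+i\lambda(u_3)-i\lambda(u_4)\bigr).
\]
Then $t\circ s=\id$.

Let $\vec a$ be a dense sequence in the unit ball of $\ker\chi_0$. It generates $P$
(as a unital algebra, in the unital case). Set $c_n(u):=u(a_n)$; then $c_n(o)=0$.
By Theorem~\ref{t:finite} there is $F\in\V$ such that $B(F)$ is free on generators
$g_1,g_2,\ldots$. The morphism $F\to P$ with $g_n\mapsto a_n$ is onto, so it has a
section $\sigma\colon P\to F$ by admissibility. For $\vec x\in B(A)^\N$, let
$r(\vec x)$ be $\sigma$ followed by the morphism $F\to A$ with $g_n\mapsto x_n$.
Then $r\circ c=\id$.
\end{proof}

The next proof is an infinitary form of the constructions by matrix powers and
idempotent terms that describe equivalent varieties \cite{McK96}. The additional
point is that $\delta$ lets us replace the infinitely many maps $c_n$, and the
infinitely many equations about them, by finitely many.

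\begin{theorem}\label{t:transfer}
The functor $U$ has a finite presentation whose operations have at most countable
arity.
\end{theorem}
\begin{proof}
Define $\gamma\colon U^\N\to B$ by
$\gamma(\vec u):=\delta(c_1(u_1),c_2(u_2),\ldots)$. Then
\begin{equation}\label{e:cn}
c_n(u)=\tau^n\bigl(\gamma(o,\ldots,o,u,o,\ldots)\bigr),
\end{equation}
with $u$ in the $n^{\rm th}$ place. By Lemma~\ref{l:terms}.(1), we may fix
$\Sigma_B$-terms for the following operations on $B$:
\[
e_n:=c_n\circ r,\qquad k_{n,m}:=c_n\circ s_m,\qquad l:=t\circ r^4.
\]

\emph{The operations.} Let $f$ range over $\Sigma_B\cup\{\id_B,\gamma,r,o\}$. Form
$\hat f$ by composing each argument of $f$ that ranges over $B$ with $t$ and, if
$f$ takes values in $B$, composing the value with $s$. Thus $\hat f$ is an
operation on $U$, or a quadruple of such. Let $\Sigma$ be the finite set of
operations so obtained, and write $\varepsilon:=\widehat{\id_B}=s\circ t$.

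\emph{The equations.} An equation between quadruples stands for four equations. We
first impose, for each $f$ as above:
\begin{itemize}
\item[(E1)] $\varepsilon\circ\hat f=\hat f$, if $f$ takes values in $B$; and
$\hat f(\varepsilon y_1,\varepsilon y_2,\ldots)=\hat f(y_1,y_2,\ldots)$, if the
arguments of $f$ range over $B$.
\end{itemize}
In a $\Sigma$-algebra $Z$ satisfying (E1), the map $\varepsilon\colon Z^4\to Z^4$
is idempotent. Its image $Y$ is a $\Sigma_B$-algebra under the operations $\hat f$.
An equation required to hold for $y\in Y$ becomes a $\Sigma$-equation upon writing
$\varepsilon(y)$ for $y$. Hats on $\Sigma_B$-terms denote evaluation in $Y$. Define
$\hat c_n\colon Z\to Y$ by the term \eqref{e:cn}, with hats, and put
$\hat c:=(\hat c_n)_n$. We further impose, with $u,u_n$ ranging over $Z$ and
$y,y_n$ over $Y$:
\begin{itemize}
\item[(E2)] The equations $\Eq_B$ hold in $Y$.
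\item[(E3)] $\hat r(\hat c(u))=u$.
\item[(E4)] $\delta(d_1^*d_1,d_2^*d_2,\ldots)=0$ holds in $Y$, where
$d_n:=\hat c_n(\hat r(\vec y))\mi(-\hat e_n(\vec y))$.
\item[(E5)] $\hat o=\hat r(\hat0,\hat0,\ldots)$, and
$\hat\gamma(\vec u)=\hat\delta(\hat c_1(u_1),\hat c_2(u_2),\ldots)$.
\item[(E6)] The $m^{\rm th}$ coordinate of $y$ is
$\hat r(\hat k_{1,m}(y),\hat k_{2,m}(y),\ldots)$, for $m=1,\ldots,4$.
\item[(E7)] $\varepsilon(u_1,\ldots,u_4)=\hat l(\hat c(u_1),\ldots,\hat c(u_4))$.
\end{itemize}
These are finitely many equations. They hold in $Z=U(A)$, where $s$ is an
isomorphism from $B(A)$ onto $Y$.

\emph{The models.} Let $Z$ satisfy (E1)--(E7). By (E2) there is an isomorphism
$s'\colon B(A)\to Y$, for some $A\in\V$. Transport $\varepsilon$, $\hat c$ and
$\hat r$ along $s'$ to obtain maps
\[
t'\colon Z^4\to B(A),\qquad c'\colon Z\to B(A)^\N,\qquad r'\colon B(A)^\N\to Z.
\]
By (E3) we have $r'c'=\id$. A convergent sum of positive elements vanishes only if
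each summand does, so (E4) says that $c'r'=cr$. Together with $rc=\id$, these
identities show that $rc'\colon Z\to U(A)$ and $r'c\colon U(A)\to Z$ are mutually
inverse. Identify $Z$ with $U(A)$ along these maps. Then $c'=c$ and $r'=r$, because
$c(rc')=c'$ and $(rc')r'=r$. Now (E5) says that $\hat o=o$ and
$\hat\gamma=s'\gamma$. Further, (E6) says that $s'_m=rcs_m=s_m$, and (E7) says that
$t'=l\circ c^4=t$. By (E1), every symbol of $\Sigma$ therefore has its intended
meaning.

\emph{The homomorphisms.} A homomorphism $\varphi\colon U(A)\to U(A')$, acting on
quadruples, restricts to a $\Sigma_B$-homomorphism between the images of
$\varepsilon$. Through $s$, this is $B(f)$ for some $f\colon A\to A'$. Since
$\varphi$ commutes with $\hat r$ and $\hat c$, we have
$\varphi=\varphi rc=rB(f)^\N c=U(f)$. The morphism $f$ is unique because $U$ is
faithful.
\end{proof}

For the functor $E$ we obtain the literal non-commutative counterpart of the
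theorem of Marra and Reggio.

\begin{corollary}
On every Birkhoff class, $E$ has a finite presentation whose only infinitary
operation is Isbell's series \eqref{e:isbell}.
\end{corollary}
\begin{proof}
Take $U=E$, and define $s$ and $t$ using $j=\lambda=\id$. Let $\Sigma'$ consist of
$0$, the series $\delta$ on $E$, and the components of $\varepsilon$ and of
$\hat f$ for finitary $f\in\Sigma_B$. With $\delta$ acting on quadruples
coordinatewise, we have
$\hat\delta(\vec y)=\varepsilon(\delta(\varepsilon y_1,\varepsilon y_2,\ldots))$.
By induction on terms, the components of $s\circ g\circ t^\N$ are $\Sigma'$-terms
for every operation $g\colon B^\N\to B$. An operation $f\colon E^\N\to E$ extends
to such a $g$, because $x\mapsto(\operatorname{Re}x)_+$ retracts $B$ onto $E$. Then
$f(\vec x)$ is the first component of $s\circ g\circ t^\N$ at the quadruples
$(x_n,0,0,0)$. Now apply Theorem~\ref{t:transfer} and Lemma~\ref{l:terms}.(2).
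\end{proof}

\section{One operation, one equation.}\label{s:one}

A ternary operation $p$ is a \emph{Pixley operation} if it satisfies
\[
p(x,y,y)=p(x,y,x)=p(y,y,x)=x.
\]
A \emph{majority operation} is a ternary operation that returns the repeated
argument whenever two of its arguments agree.

\begin{lemma}\label{l:pixley}
There is a Pixley operation on $U$.
\end{lemma}
\begin{proof}
For self-adjoint $x$ and $y$, put $x\wedge y:=x-(x-y)_+$ and
$x\vee y:=x+(y-x)_+$. These are not lattice operations in general. However, they
are commutative, they satisfy $x\wedge y\leq x\leq x\vee y$, and they return the
minimum and the maximum of comparable elements. It follows that
\[
\mu(x,y,z):=(x\wedge y)\vee\bigl(z\wedge(x\vee y)\bigr)
\]
is a majority operation on self-adjoint elements. Hence $\mu(x,x-y+z,z)$ is a
Pixley operation. Apply it to real and imaginary parts separately, and then apply
$\kappa$. This gives a Pixley operation $p_B$ on $B$. Finally, set
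$p(u,v,w):=r\bigl((p_B(c_n(u),c_n(v),c_n(w)))_n\bigr)$.
\end{proof}

\begin{lemma}\label{l:oneop}
Let $f_1,\ldots,f_k$ be operations on $U$ of at most countable arity. There is an
operation $G$ on $U$ of countably infinite arity such that each $f_m$ is induced by
a term in $G$ and $o$.
\end{lemma}
\begin{proof}
We may assume that each $f_m$ has arity $\N$, by adding dummy variables, for which
$o$ can later be substituted.

In the non-unital case, $o$ is the zero morphism. By naturality with respect to
zero morphisms, $f_m(o,o,\ldots)=o$. The operation $u+v:=p(u,o,v)$, with $p$ as in
Lemma~\ref{l:pixley}, has $o$ as a neutral element. Using $k$ disjoint sequences of
variables, set
\[
G(\vec u_1,\ldots,\vec u_k):=
\bigl(\cdots(f_1(\vec u_1)+f_2(\vec u_2))+\cdots\bigr)+f_k(\vec u_k).
\]
Substituting $o$ for all variables outside $\vec u_m$ recovers $f_m$.

In the unital case there is a second constant $o':=j(1)$. The operation
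\[
\langle y,u,v\rangle:=
r\Bigl(\bigl(\kappa((1-\lambda(y))\,c_n(u)+\lambda(y)\,c_n(v))\bigr)_n\Bigr)
\]
satisfies $\langle o,u,v\rangle=u$ and $\langle o',u,v\rangle=v$. Set
\[
G(y_0,\ldots,y_k,\vec u):=
\langle y_0,o',\langle y_1,f_1(\vec u),\langle y_2,f_2(\vec u),\ldots
\langle y_k,f_k(\vec u),o\rangle\ldots\rangle\rangle\rangle.
\]
Then $o'=G(o,o,\ldots)$. Substituting $o'$ for $y_0,\ldots,y_{m-1}$ and $o$ for
$y_m,\ldots,y_k$ recovers $f_m$.
\end{proof}

For finitary signatures the next lemma is due to Padmanabhan and Quackenbush
\cite{PQ}; the device used in its proof comes from \cite{McK70,Pad}. We give the
argument to make clear that arities play no r\^ole.

\begin{lemma}\label{l:oneeq}
Let $\Eq$ be a finite set of equations, in any signature. Suppose some term $p$
induces a Pixley operation on each model of $\Eq$. Then $\Eq$ is equivalent to a
single equation.
\end{lemma}
\begin{proof}
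Choose a variable $y$ that does not occur in $\Eq$. Let $f_1,\ldots,f_k$ list the
terms $p(y,w,w)$, $p(y,w,y)$, $p(w,w,y)$, and the terms $p(t,t',y)$ for each
equation $t=t'$ in $\Eq$. The system $f_1=y,\ldots,f_k=y$ follows from $\Eq$. It
also implies $\Eq$: substitute $t'$ for $y$ in $p(t,t',y)=y$.

The term $[x,y,z]:=p(x,p(x,y,z),z)$ induces a majority operation on each model of
$\Eq$. Using new variables $z_m$, define $g_1:=f_1$ and
$g_{m+1}:=[g_m,f_{m+1},z_m]$, and put $g:=g_k$. Whenever $[\,\cdot,\cdot,\cdot\,]$
is a majority operation, the equation $g_{m+1}=y$ is equivalent to the pair
$g_m=y$, $f_{m+1}=y$, as one sees by substituting $g_m$ and $f_{m+1}$ for $z_m$. So
$\Eq$ is equivalent to the majority laws together with $g=y$.

Let $x,u,z$ be new variables, and abbreviate $a:=[x,y,y]$. We claim that $\Eq$ is
equivalent to
\begin{equation}\label{e:single}
[a,u,[a,g,z]]=y.
\end{equation}
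The majority laws and $g=y$ clearly imply \eqref{e:single}. Conversely, assume
\eqref{e:single}, and make the following substitutions in turn.
\begin{enumerate}
\item Taking $u:=g$ gives $[a,g,[a,g,z]]=y$. Hence substituting $[a,g,z]$ for $z$
in \eqref{e:single} gives $[a,u,y]=y$.
\item In particular $[a,y,y]=y$. So substituting $a$ for $x$ in $[a,u,y]=y$ gives
$[y,u,y]=y$.
\item Taking $z:=a$ in \eqref{e:single}, and using step 2 twice, gives $a=y$, that
is, $[x,y,y]=y$.
\item Now \eqref{e:single} reads $[y,u,[y,g,z]]=y$. Taking $u:=[y,g,z]$ gives
$[y,g,z]=y$, by step 3.
\item Taking $z:=g$ in the last equation gives $g=y$, by step 3. Therefore
$[y,y,z]=y$.
\end{enumerate}
We have derived $g=y$ and the three majority laws.
\end{proof}

\section{Main result.}\label{s:main}

It remains to assemble the pieces, and to show that separability is necessary.

\begin{theorem}\label{t:main}
Let $\V$ be a Birkhoff class of \Cs-algebras, unital or not. Let $U=\hom(P,-)$ be
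an admissible functor on $\V$, for instance any monadic functor $\V\to\Set$. The
following are equivalent.
\begin{enumerate}
\item $P$ is separable.
\item $U$ has a presentation with at most countably many operations, of any
arities.
\item $U$ has a presentation with one constant, one operation of countably infinite
arity, and one equation.
\end{enumerate}
These conditions hold for $U=B$ and for $U=E$. No variety equivalent to $\V$ is
defined by fewer operations, by fewer equations, or by finitary operations.
\end{theorem}
\begin{proof}
Assume item 1. By Theorem~\ref{t:transfer}, $U$ has a finite presentation with
countable arities. By Lemmas~\ref{l:oneop} and \ref{l:terms}.(2), it has a finite
presentation with operations $o$ and $G$. The Pixley operation of
Lemma~\ref{l:pixley} is a term by Lemma~\ref{l:terms}.(1), so Lemma~\ref{l:oneeq}
yields item 3. Item 3 trivially implies item 2.

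Assume item 2, and let $\Sigma$ be the set of operations. For $f\in\Sigma$ of arity
$I$, choose $P_f\in\V$ such that $U(P_f)$ is free on generators
$\xi_i\colon P\to P_f$, $i\in I$. If $P'\subseteq P_f$ is the subalgebra generated
by the ranges of the $\xi_i$, then $U(P')$ is a $\Sigma$-subalgebra of $U(P_f)$
that contains the generators. So $U(P')=U(P_f)$, and $P'=P_f$ by
Lemma~\ref{l:retract}. Set $f^\sharp:=f((\xi_i)_i)\colon P\to P_f$. For each
$a\in P$ there is then a countable set $D\subseteq P$ such that $f^\sharp(a)$ lies
in the subalgebra generated by $\bigcup_i\xi_i(D)$.

Start from the element $b$ of Lemma~\ref{l:retract}, and enlarge the subalgebra it
generates countably many times, adjoining at each stage the sets $D$ for all
$f\in\Sigma$ and for a countable dense set of elements $a$. We obtain a separable
subalgebra $P_0\ni b$ of $P$ such that, for each $f\in\Sigma$, the set
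$f^\sharp(P_0)$ lies in the subalgebra generated by $\bigcup_i\xi_i(P_0)$.

Given $u_i\in U(P)$, naturality gives $f((u_i)_i)=\varphi\circ f^\sharp$, where
$\varphi\colon P_f\to P$ is determined by $\varphi\circ\xi_i=u_i$. It follows that
\[
\{u\in U(P)\mid u(P_0)\subseteq P_0\}
\]
is a $\Sigma$-subalgebra of $U(P)$. It contains $\id_P$, which is the free
generator of $U(P)$, so it is the whole of $U(P)$. Hence $a=j(a)(b)\in P_0$ for
each $a\in E(P)$. Thus $P=P_0$, and item 1 holds.

Finally, $B$ and $E$ are represented by singly generated algebras, and the last
assertion is Proposition~\ref{p:lower}.
\end{proof}

We close by returning to compact Hausdorff spaces.

\begin{corollary}\label{c:K}
Let $Q$ be a retract of the Hilbert cube with more than one point. The functor
$\hom_\KH(-,Q)$ is a dual equivalence between $\KH$ and a variety defined by one
constant, one operation of countably infinite arity, and one equation. For
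$Q=[0,1]$, one can take the constant $0$ and the operation
\[
\nabla(x,\vec y):=\min\Bigl\{1,\ 1-x+\sum_{n=1}^\infty\frac{y_n}{2^n}\Bigr\}.
\]
\end{corollary}
\begin{proof}
Under Gelfand duality, the functor becomes $\hom(\C(Q),-)$ on the Birkhoff class of
commutative unital \Cs-algebras. It preserves surjections by Tietze's Theorem. It
is faithful by Urysohn's Lemma, since $Q$ contains an arc. As $\C(Q)$ is separable,
Theorem~\ref{t:main} applies.

The main theorem of \cite{MR} is a finite presentation of $\hom_\KH(-,[0,1])$ by
the operations $0$, $\neg x:=1-x$, $x\oplus y:=\min\{1,x+y\}$, and $\delta$. We
have
\[
\neg x=\nabla(x,\vec0),\qquad x\oplus y=\nabla(\neg x,y,y,\ldots),\qquad
\delta(\vec y)=\nabla(\neg0,\vec y).
\]
With $x\to y:=\neg x\oplus y$, and with $\wedge$ and $\vee$ the usual MV-terms for
minimum and maximum,
\[
p(x,y,z):=((x\to y)\to z)\wedge((z\to y)\to x)\wedge(x\vee z)
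\]
is a Pixley operation on $[0,1]$. Lemmas~\ref{l:terms}.(2) and \ref{l:oneeq} now
turn the axioms of \cite{MR} into a single equation \eqref{e:single} in $0$ and
$\nabla$.
\end{proof}

\end{document}
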